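# Short proofs of the Scquizzato–Silvestri communication lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scquizzato and Silvestri proved tight BSP communication lower bounds for matrix multiplication, stencil computations, sorting and the FFT. In place of load balance, they assume only that no processor does more than a constant fraction of the work. We give short, self-contained proofs of all four bounds, with explicit constants. The stencil proof needs no block decomposition or critical path. The FFT proof needs no dominator bound or count of permutations, and it also removes the assumption that no node is recomputed.

## 1. Model and results

A BSP machine [15] has $p\ge2$ processors with unbounded private memories. In a superstep, each processor computes on the data it holds and sends messages, which become available in the next superstep. The *degree* of a superstep is the largest number of messages sent or received by one processor. The *communication complexity* $H$ is the sum of the degrees. In particular, each processor sends at most $H$ messages and receives at most $H$.

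A message carries at most one data item. Allowing a constant number of items changes only the constants. Each input starts at exactly one processor, and the distribution of inputs and outputs is otherwise arbitrary.

We deliver the messages of a superstep of degree $h$ in $h$ *rounds*, after its computation, so that each processor receives at most one message per round. There are $H$ rounds in all.

Throughout, $0<\varepsilon<1$, $[n]=\{1,\dots,n\}$, and $\log$ is to base 2. The main result of Scquizzato and Silvestri [12] consists of four theorems, which we prove in the following forms. Each problem is defined in its own section.

**Theorem 1 (matrix multiplication).** Let $W$ be the largest number of terms computed by one processor in a standard multiplication of $n\times n$ matrices. If $W\le\varepsilon n^3$, then
$$H\ge \tfrac12(1-\varepsilon^{1/3})\,W^{2/3}.$$

**Theorem 2 (stencils).** Let $d\ge2$ and $p\le n^{d-1}$. Suppose the array DAG $[n]^d$ is evaluated without recomputation, and let $W$ be the largest number of nodes evaluated by one processor. If $W\le\varepsilon n^d$, then, with $\delta=1-\varepsilon^{1/d}$,
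$$H\ge\max\left\{\frac{\delta}{2}\,W^{(d-1)/d},\ \ \frac{\delta}{24d^2}\cdot\frac{n^{d-1}}{p^{(d-2)/(d-1)}}\right\}.$$

**Theorem 3 (sorting).** Let $p\le n$ and $\ln n\ge 2/(1-\varepsilon)$. Suppose a comparison algorithm sorts $n$ keys, stores at most $c$ copies of any key at any time, and makes at most $\varepsilon n\log n$ comparisons on each processor. Then, in the worst case,
$$H\ge\frac{1-\varepsilon}{7}\cdot\frac{n\ln n}{p\ln(ecn/p)}.$$

**Theorem 4 (FFT).** Let $p\le n$. Suppose the $n$-input FFT DAG is evaluated, possibly with recomputation, and each processor evaluates at most $\varepsilon n\log n$ nodes. Then
$$H\ge\frac{1-\varepsilon}{3}\cdot\frac{n\ln n}{p\ln(en/p)}.$$

These imply Theorems 1–4 of [12] over their whole parameter ranges. In particular, the hypothesis of Theorem 1 there, $W\le\max\{n^3/p,\ n^3/11^3\}$, implies ours with $\varepsilon=1/2$.

## 2. Previous proofs, and what is new

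Bounds of these forms were first obtained under assumptions on memory size, input placement or load balance [1, 6, 8, 11, 14]. Aggarwal, Chandra and Snir [1] treated the two-dimensional array under the constant-fraction hypothesis. The following are the simplest earlier proofs I know.

**Matrix multiplication.** The proof in [12] uses a separate two-processor theorem, a lemma of Hong and Kung, and a case analysis on $p$ and on the input distribution. Al Daas et al. [3] have a short proof with sharp constants, but they assume that the work or the data is balanced.

We observe that the whole theorem follows from one count of lines, Lemma 2 below. That count is essentially the argument of [12, Lemma 3], where it is used only for stencils. The extension to every $\varepsilon<1$ is remarked in [12] for algorithms that compute each term once.

**Stencils.** The proof in [12] builds on Tiskin's [14]. It classifies blocks as owned or shared, analyses adjacent blocks, grows hypercubes of blocks, and chains these along a diagonal. Solomonik et al. [13] derive related trade-offs from dependency paths.

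Our proof puts one token on each grid line and cuts time into equal phases. The new point is that a processor's progress in a phase is at most *linear* in the number of tokens it holds. The total number of tokens is fixed, so imbalance does not matter. Phases go back to Hong and Kung [7], and their use with the Loomis–Whitney inequality to [8]. The tokens resemble the envelopes of [5].

**Sorting.** The proof in [12] has two halves. One is a count of permutations adapted from [1, 2], which we keep in streamlined form. The other, [12, Lemma 5], is a long case analysis with binomial estimates. We replace it with a short encoding and the classical fact that consecutive keys must be compared.

**FFT.** The proof in [12] imports three results: the Hong–Kung dominator bound, a lemma on cyclic shifts, and the switching-potential bound of Bilardi, Scquizzato and Silvestri. The last was later simplified in [5], but it still counts realizable permutations and forbids recomputation. With recomputation, the bound in [5] is
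$$\Omega\!\left(\frac{n\log n}{p\log((n/p)\log n)}\right),$$
which is not tight when $p=n/2^{o(\log\log n)}$.

We follow single input–output paths instead. To my knowledge, this gives the first bound that allows recomputation and is tight for all $p$. Counting routes by the rounds in which they move is known in network routing; see Amir et al. [4]. Our second step is a standard congestion argument, as in [9].

No result from these papers is assumed below.

## 3. Counting lines

A *line of direction $j$* in $[n]^d$ is a set of $n$ points that agree in every coordinate except the $j$th. For $S\subseteq[n]^d$, let $\ell_j(S)$ be the number of lines of direction $j$ that meet $S$, and let $\ell(S)=\max_j\ell_j(S)$. We say that $S$ *splits* a line if the line meets both $S$ and its complement.

We include the standard entropy proof of the following classical inequality.

**Lemma 1 (Loomis–Whitney [10]).** For $d\ge2$, we have $|S|^{d-1}\le\prod_j\ell_j(S)$. In particular, $\ell(S)\ge|S|^{(d-1)/d}$.

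*Proof.* Assume $S$ is nonempty. Let $X$ be uniform on $S$, and let $X_{-j}$ be $X$ with coordinate $j$ deleted. Conditioning does not increase the Shannon entropy $\operatorname{Ent}$, so
$$\log|S|=\operatorname{Ent}(X_{-j})+\operatorname{Ent}(X_j\mid X_{-j})\le\log\ell_j(S)+\operatorname{Ent}(X_j\mid X_1,\dots,X_{j-1}).$$
Sum over $j$. By the chain rule, the last terms add up to $\log|S|$. ∎

**Lemma 2.** If $|S|\le\varepsilon n^d$, then $S$ splits at least $(1-\varepsilon^{1/d})\,\ell(S)$ lines of one direction.

*Proof.* Take a direction in which $\ell(S)$ lines meet $S$. The number of these contained in $S$ is at most
$$|S|/n\le\varepsilon^{1/d}|S|^{(d-1)/d}\le\varepsilon^{1/d}\ell(S).$$
The others are split. ∎

## 4. Matrix multiplication

A standard algorithm obtains each $c_{ij}$ by adding the *terms* $a_{ik}b_{kj}$ in some order. The data items are input entries and partial sums of a single $c_{ij}$, including single terms. As in [12], every computed term is used in an output. The number $W$ counts distinct terms, and different processors may compute the same term.

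**Proof of Theorem 1.** Let $P$ be a processor that computes $W$ terms, and let $S\subseteq[n]^3$ be the set of their indices $(i,j,k)$. A line consists of the terms that use one $a_{ik}$, or use one $b_{kj}$, or contribute to one $c_{ij}$.

If $S$ splits the line of an input entry, then both $P$ and another processor use that entry. It started at only one processor, so it enters or leaves $P$. If $S$ splits the line of $c_{ij}$, then a term computed at $P$ and a term computed elsewhere end up in the same sum. So a partial sum of $c_{ij}$ enters or leaves $P$.

Different lines give different messages. By Lemmas 2 and 1,
$$2H\ge(1-\varepsilon^{1/3})\,\ell(S)\ge(1-\varepsilon^{1/3})\,W^{2/3}.\qquad∎$$

## 5. Stencils

The array DAG has node set $[n]^d$, with an arc from $u$ to $v$ whenever $v-u$ is a standard basis vector. Every line is therefore a directed path. Each node is evaluated exactly once, by a processor that holds the values of its predecessors. The data items are node values.

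**Proof of Theorem 2.** Give each line a *token*, which starts at the processor that evaluates the line's first node. If $v$ follows $u$ on the line and they have different evaluators, the token rides on the messages that bring the value of $u$ to the evaluator of $v$. It moves in the round in which each such message is delivered. Then:

- each token is at one processor at a time;
- a message carries at most one token of each direction;
- when a node is evaluated, the tokens of its $d$ lines are all at its evaluator.

*Step 1: each processor meets few lines.* Let $S_P$ be the set of nodes evaluated by $P$, and let $L=\max_P\ell(S_P)$. If $S_P$ splits a line, the token of that line enters or leaves $P$. So Lemmas 1 and 2 give
$$W^{(d-1)/d}\le L\le 2H/\delta. \tag{1}$$
This is the first bound.

*Step 2: each phase accounts for few nodes.* A processor starts with at most $L$ tokens of each direction. Imagine that these arrive from outside the machine in $L$ extra initial rounds. There are now $R=L+H$ rounds, and in each of them a processor receives at most one token of each direction.

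Put $h=\lceil n^{d-1}/p\rceil$. Each of the $n^{d-1}$ lines of a given direction meets some $S_P$, so $R\ge L\ge h$. We can therefore cut the rounds into at most $2R/h$ *phases* of at most $h$ consecutive rounds.

Charge each node $v$ to the last arrival of one of its $d$ tokens at its evaluator before $v$ is evaluated, breaking ties arbitrarily. At the end of that round, all $d$ tokens are at the evaluator.

Fix a phase. Let $m_P$ be the number of tokens that $P$ holds at its start or receives during it. There are $dn^{d-1}$ tokens, so
$$\sum_P m_P\le dn^{d-1}+dph\le 2dph.$$
Consider the nodes charged to arrivals of direction-$j$ tokens at $P$ in this phase. They lie on at most $h$ lines of direction $j$, and on at most $m_P$ lines of each other direction. By Lemma 1, their number is at most
$$\big(h\,m_P^{\,d-1}\big)^{1/(d-1)}=h^{1/(d-1)}\,m_P.$$

Sum over directions, processors and phases, and use $h\le2n^{d-1}/p$:
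$$n^d\le\frac{2R}{h}\cdot d\,h^{1/(d-1)}\cdot2dph\le 8d^2R\,n\,p^{(d-2)/(d-1)}.$$
By (1), $R\le3H/\delta$, which gives the second bound. ∎

## 6. Sorting

In this section and the next, $s=n/p$, and $q$ is the largest number of inputs that start at one processor. Thus $1\le s\le q\le n$. Both proofs first bound $H+q$ from below and then show that $q=O(H)$. Both use
$$eq\le(es)^{q/s}. \tag{2}$$
To see (2), put $z=q/s\ge1$ and multiply the inequalities $ez\le e^z$ and $s\le s^z$.

We use the deterministic comparison model of [12]. The $n$ distinct, labelled keys have a fixed initial placement, and an input is one of their $n!$ orders. A processor can compare only keys that it holds. The algorithm's actions depend only on the outcomes of earlier comparisons, which we may even announce to all processors for free. At the end, the outcomes must determine the order. Here $H$ is the maximum over all inputs.

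**Proof of Theorem 3.**

*Step 1: $H+q$ is large.* Before each superstep, reveal the order of the keys within each memory. The information revealed so far then determines the whole superstep, including its messages and its degree $h$. If processor $i$ starts with $q_i$ keys, the first revelation has $\prod_i q_i!\le q^n$ outcomes.

Suppose processor $i$ holds $m_i$ keys once the messages of a superstep of degree $h$ are delivered. At most $h$ of them are new, and their local ranks determine the new local order. Since $\sum_i m_i\le cn$, the AM–GM inequality bounds the number of outcomes of the next revelation by
$$\prod_i(1+m_i)^h\le(1+cs)^{ph}.$$

The degrees along each branch of this decision tree sum to at most $H$. By induction from the leaves, the tree has at most $q^n(1+cs)^{pH}$ leaves. It must have at least $n!\ge(n/e)^n$. Taking $n$th roots and using (2) gives
$$n\le eq\,(1+cs)^{H/s}\le(ecs)^{(H+q)/s},\qquad\text{so}\qquad H+q\ge\frac{s\ln n}{\ln(ecs)}. \tag{3}$$

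*Step 2: $q$ is small.* Let $P$ start with $q$ keys. In any execution, at most $n-q+H$ keys ever appear outside $P$. List their ranks among all $n$ keys, in order of first appearance, breaking ties by label. Also list the outcomes of the comparisons made by $P$. Pad both lists to their maximum lengths.

The two lists let us replay every comparison, so they determine the input. Hence
$$(n/e)^n\le n!\le n^{\,n-q+H}\cdot 2^{\varepsilon n\log n}.$$
Put $\gamma=(1-\varepsilon)/2$. Taking logarithms to base $n$ gives
$$n-q+H\ge(1-\varepsilon-1/\ln n)\,n\ge\gamma q.$$

Now form $\min\{q,n-q\}$ disjoint pairs, each with one key that starts at $P$ and one that starts elsewhere. Choose an input in which the two keys of every pair are consecutive in sorted order. They must be compared directly, since otherwise exchanging their ranks would change no outcome. So one key of each pair enters or leaves $P$, and
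$$2H\ge\min\{q,n-q\}\ge\gamma q-H.$$
Thus $q\le6H/(1-\varepsilon)$, so $H+q\le7H/(1-\varepsilon)$. The theorem follows from (3). ∎

## 7. The FFT

Let $n=2^k$. The FFT DAG has a node $(w,l)$ for each *row* $w\in\{0,1\}^k$ and *level* $0\le l\le k$. For $l\ge1$, the predecessors of $(w,l)$ are $(w,l-1)$ and $(w',l-1)$, where $w'$ is $w$ with bit $l$ flipped. The inputs form level $0$ and the outputs form level $k$. The data items are node values, and a node may be evaluated any number of times.

There is exactly one path from each input to each output. A node at level $l$ lies on $2^l\cdot2^{k-l}=n$ of these $n^2$ paths.

**Proof of Theorem 4.** Fix one evaluation of each output. For an input $x$ and an output $y$, follow the $x$–$y$ path backwards through the execution. From an evaluation, go to the copy it used of the preceding node on the path. Follow that copy back, through the messages that carried it, to the evaluation that produced it. Continue until the initial copy of $x$ is reached.

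Call this the *trace* of $(x,y)$. Its messages are delivered in distinct rounds, which form a set $T(x,y)\subseteq[H]$. We use two facts.

**(a)** *A message lies on at most $n$ traces.* It carries the value of at most one node, and that node lies on $n$ paths.

**(b)** *For given $y$ and $T$, at most $q$ inputs $x$ have $T(x,y)=T$.* Start at the evaluator of $y$ and read $T$ in decreasing order. In each of these rounds the current processor received just one message, so the trace must move to its sender. Hence $y$ and $T$ determine the processor at which $x$ started.

*Step 1: $H+q$ is large.* There are at most $pH$ messages. By (a), the average of $|T(x,y)|$ over the $n^2$ pairs is at most $pH/n=H/s$. The function $t\mapsto s^{-t}$ is convex and nonincreasing, so Jensen's inequality and then (b) give
$$n\,s^{-H/s}\le\frac1n\sum_{y}\sum_x s^{-|T(x,y)|}\le q\sum_{T\subseteq[H]}s^{-|T|}=q\,(1+1/s)^H\le q\,e^{H/s}.$$
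With (2), this yields
$$n\le q\,(es)^{H/s}\le(es)^{(H+q)/s},\qquad\text{so}\qquad H+q\ge\frac{s\ln n}{\ln(es)}. \tag{4}$$

*Step 2: $q$ is small.* Let $P$ start with $q$ inputs. It evaluates at most $\varepsilon nk$ nodes, so on some level $l\ge1$ it evaluates at most $\varepsilon n$. If $P$ evaluates $(w,k)$ but not $(w,l)$, it must receive the value of some node of row $w$. Hence $P$ evaluates at most $\varepsilon n+H$ outputs.

Every trace from one of the other outputs to one of $P$'s inputs contains a message sent by $P$. By (a),
$$q\big((1-\varepsilon)n-H\big)\le nH.$$
Since $q\le n$, this gives $(1-\varepsilon)q\le2H$, so $H+q\le3H/(1-\varepsilon)$. The theorem follows from (4). ∎

**Remark 1.** Inequality (4) uses no hypothesis on work, and it is nearly exact. Suppose $s\ge2$ is a power of two and $\log s$ divides $\log n$. The usual algorithm [15] has $q=s$ and redistributes the data $\log n/\log s-1$ times, each time with degree at most $s$. It therefore has $H+q\le s\ln n/\ln s$.

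**Remark 2.** In place of a bound on work, [5] assumes that no processor evaluates more than $n/2$ outputs. Under that hypothesis, Step 2 reads $qn/2\le nH$. Then (4) gives $H\ge s\ln n/(3\ln(es))$, again with recomputation allowed.
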